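# Co-adapted couplings of Lévy processes via the symbol: the critical index $d/(d+2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which power bounds on the symbol $\Phi$ of a Lévy process in $\mathbb R^d$ guarantee that two copies can be made to meet without anticipating the future. The bound $\operatorname{Re}\Phi(\xi)\ge c|\xi|^\alpha$ at infinity suffices if $\alpha>d/(d+2)$, with no symmetry or regularity of the Lévy measure. For every $\alpha<d/(d+2)$ there is a process satisfying this bound for which no co-adapted coupling from distinct points ever meets, although the process has smooth densities and the coupling property. Under two-sided power bounds we obtain the critical curve and the optimal exponent of the coupling time.

*Keywords:* Bohr set; co-adapted coupling; Lévy process; Markovian coupling; Sidon set; symbol

## 1. Introduction and main results

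Consider a Lévy process in $\mathbb R^d$ without Gaussian part, with Lévy measure $\nu$ and symbol
$$
\Phi(\xi)=\int\big(1-e^{i\xi\cdot v}+i\xi\cdot v\,\mathbf 1_{\{|v|<1\}}\big)\,\nu(dv).
$$
A *coupling* from $x,y$ is a pair $(X,Y)$ of copies of this process with $X_0=x$ and $Y_0=y$. It is *successful* if $T=\inf\{t\ge0:X_t=Y_t\}$ is a.s. finite. It is *co-adapted*, or an immersion coupling, if $X$ and $Y$ are Lévy processes with respect to one and the same filtration. Markovian couplings are co-adapted, see [6].

Successful couplings exist whenever the process has transition densities [13]. Schilling, Sztonyk and Wang [12] showed that coupling rates and gradient estimates can be read off from $\operatorname{Re}\Phi$. These are statements about total variation, and the couplings which they provide may look into the future. The couplings used in stochastic analysis are co-adapted, and their known constructions rely on structural properties of $\nu$. We ask when the size of the symbol alone yields a successful co-adapted coupling.

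Let $0<\alpha<2$ and $\alpha\le\beta\le2$. We consider processes such that, for some $c,C>0$,
$$
c|\xi|^\alpha\le\operatorname{Re}\Phi(\xi)\le C|\xi|^\beta\qquad\text{for all large }|\xi|. \tag{1.1}
$$
For $\beta=2$ the upper bound is automatic. Put
$$
\theta=\frac{2d}{d+4}\Big(1-\frac\alpha\beta\Big),\qquad \gamma=\frac{2(\alpha-\theta)}{2-\theta},
$$
so that
$$
\gamma>0\iff \frac1\alpha-\frac1\beta<\frac12+\frac2d .
$$

**Theorem 1.1.**

*(a) Let $\gamma>0$. Every process satisfying (1.1) has a successful co-adapted coupling from any two points. For every $\varepsilon>0$ there is $\delta>0$ such that, for all small $|x-y|$, the coupling can be chosen with*
$$
\mathbb P\big(T>|x-y|^{\gamma-\varepsilon}\big)\le|x-y|^\delta .
$$

*(b) Let $\beta<2$. There are a symmetric process with bounded jumps satisfying (1.1), a sequence $\rho_n\downarrow0$ and a constant $C$ such that every co-adapted coupling with $|x-y|=2\rho_n$ satisfies*
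$$
\mathbb P(T\le t)\le Ct\,|x-y|^{-\gamma},\qquad t>0.
$$

*(c) If $\beta<2$ and $\gamma\le0$, the process in (b) can be chosen so that $T=\infty$ a.s. for every co-adapted coupling from any $x\ne y$.*

Apply (a) with $\beta=2$, and (c) with $\beta$ close to $2$. This gives the following.

**Corollary 1.2.** *If $\alpha>d/(d+2)$, the bound $\operatorname{Re}\Phi(\xi)\ge c|\xi|^\alpha$ for large $|\xi|$ implies that successful co-adapted couplings exist from all pairs of points. If $\alpha<d/(d+2)$, there is a process satisfying this bound whose co-adapted couplings from distinct points never meet.*

The processes in (c) have $C^\infty$ densities for all $t>0$, and [12, Theorem 1.1] applies to them with the rate $t^{-1/2}$. Thus the coupling property established in [12] cannot, in general, be realized by a Markovian coupling.

Part (a) is a case of a criterion which does not involve powers. Set
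$$
\varphi(a)=\sup_{|\xi|\le a}\operatorname{Re}\Phi(\xi),\qquad \varphi_*(R)=\inf_{|\xi|\ge R}\operatorname{Re}\Phi(\xi).
$$

**Theorem 1.3.** *Let $g$ be increasing, with $r^\kappa\le g(r)\le r^2$ for some $\kappa>0$ and all large $r$. Suppose that for every large $r$ there are $a\in[1,r]$ and $R\ge1$ with*
$$
\varphi_*(R)\ge\varphi(a)\log r+g(r)\Big[\Big(\frac ra\Big)^{d/2}+\Big(\frac Rr\Big)^2\Big]. \tag{1.2}
$$
*Then there is a successful co-adapted coupling from any two points. For every $\varepsilon>0$ there is $\delta>0$ such that, for all small $|x-y|$, it can be chosen with*
$$
\mathbb P\Big(T>\frac{|x-y|^{-\varepsilon}}{g(1/|x-y|)}\Big)\le|x-y|^\delta. \tag{1.3}
$$

**Remark 1.4.** (1) The closest earlier criteria are those of Liang, Schilling and Wang [7]. They require either rotational symmetry of $\nu$, or a lower bound on the overlap $(\nu\wedge(\delta_z*\nu))(\mathbb R^d)$ for all small $z$. The constructions in [2, 10, 11] use hypotheses of these kinds, and the criterion in [1] is one-dimensional and involves the truncated second moment of $\nu$. Optimality among co-adapted couplings is studied in [6] for finite unimodal Lévy measures on the line, and in [8] for the quadratic cost. That co-adapted couplings can be inefficient is known from other settings, see [3].

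(2) The exponent comes from two competing mechanisms. Informally, jumps of size $s$ and total intensity $M$ can be matched to accuracy $\rho$ at a rate of at least $M(\rho/s)^{d/2}$, and a Sidon set allows no more. These jumps can supply the lower bound in (1.1) up to the frequency $R=M^{1/\alpha}$. The remaining jumps then need only have variance $R^{\alpha-2}$, so they cross the distance $\rho$ at the rate $R^{\alpha-2}\rho^{-2}$. If $M=s^{-\beta}$ and the two rates agree, both equal $\rho^{-\gamma}$.

(3) The single endpoint $(\alpha,\beta)=(d/(d+2),2)$ remains undecided, and we do not remove the loss $\varepsilon$ in (a). Our couplings use memory, so the pair $(X,Y)$ need not itself be Markov. Parts (b) and (c) cover all co-adapted couplings, with or without memory.

**Example 1.5.** Assume, as in [12, Theorem 1.3], that $\operatorname{Re}\Phi(\xi)\asymp f(|\xi|)$ at infinity, where $f$ is continuous, strictly increasing and unbounded, and $\limsup_{s\to\infty}f^{-1}(2s)/f^{-1}(s)<\infty$. Then (1.3) holds with $g=f$. Up to the factor $|x-y|^{-\varepsilon}$, a co-adapted coupling therefore attains the time scale given by the gradient estimate of [12].

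**Example 1.6.** Let $O_k$ be arbitrary orthogonal matrices and
$$
\nu=\sum_{k\ge1}2^{k\alpha}\sum_{i=1}^d\delta_{2^{-k}O_ke_i}.
$$
The overlap $\nu\wedge(\delta_z*\nu)$ vanishes for all but countably many $z$. Nevertheless, Theorem 1.1(a) applies with $\gamma=\alpha$.

Our elementary moves go back to the Ornstein and Mineka couplings [9] and to the refined basic coupling of Luo and Wang [10]. We organize them by means of Bohr sets, dissociated sets and pigeonholing over radii, which are standard tools of additive combinatorics [14]. The counterexample uses the parabola construction of Sidon sets due to Erdős and Turán [4].

Section 2 shows how to halve the distance between the two copies quickly. Section 3 contains the proofs of the theorems and examples.

## 2. Steering the difference of two copies

Write $Z=X-Y$. A *pairing* is a finite measure $\pi$ on $\mathbb R^d\times\mathbb R^d$ whose marginals satisfy $\pi_1+\pi_2\le\nu$ away from the origin. Under this pairing, $(X,Y)$ jumps by $(v,v')$ and by $(v',v)$, each with intensity $\pi(dv,dv')$. The remaining jumps, with intensity $\nu-\pi_1-\pi_2$, are common to both copies. Thus $Z$ is a compound Poisson process with jumps $\pm(v-v')$, intensity $2\pi$ and independent fair signs.

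To *release* a finite measure $\mu\le\nu$ means to use $\pi=\frac12\mu\otimes\delta_0$. Then $Z$ has jumps $\pm v$ with intensity $\mu(dv)$.

A *strategy* is a finite sequence of stages. In each stage one pairing, chosen from a countable family on the basis of the past, is used up to a stopping time. The *duration* of a strategy is a deterministic bound on its total length. Its *displacement* $D$ is the resulting increment of $Z$.

**Lemma 2.1.** *Every finite or infinite sequence of stages, with end times $t_n\uparrow t_\infty$, is realized by a co-adapted coupling. On $\{t_\infty<\infty\}$ it satisfies $Z_t=\lim_nZ_{t_n}$ for $t\ge t_\infty$.*

*Proof.* Take a Poisson random measure $\mathcal N$ on $(0,\infty)^2$ with Lebesgue intensity. The jump measure of $(X,Y)$ under a pairing $\pi$ is, away from the origin, the image of Lebesgue measure on $(0,\infty)$ under a Borel map $(F_\pi,F'_\pi)$. The stages define recursively a predictable process of pairings $\pi(t)$. We put $\pi(t)=0$ outside $\bigcup_n(t_{n-1},t_n]$.

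The images of $\mathcal N$ under $(t,e)\mapsto(t,F_{\pi(t)}(e))$ and $(t,e)\mapsto(t,F'_{\pi(t)}(e))$, with zero jumps discarded, both have compensator $dt\,\nu(dv)$. Hence they are Poisson measures for the filtration of $\mathcal N$ [5, Theorem II.4.8]. Define $X$ and $Y$ by the Lévy–Itô formula.

During a stage, $F_\pi$ and $F_\pi'$ differ only on a set of finite measure, and the compensating drifts cancel by symmetry. So $Z$ evolves as prescribed. It is càdlàg and does not move outside the stages. ∎

In the rest of this section, $J\ge10$ is a fixed integer, $r$ is sufficiently large, and
$$
K=r^{1/J^2},\qquad L=r^{(4d+30)/J}.
$$
In particular, $K$ exceeds any fixed power of $\log r$, and $e^{-K}$ is smaller than any fixed power of $1/r$.

**Lemma 2.2.** *Let $S_t=\sum\pm f(v_l)$, where the $v_l$ are the points up to time $t$ of a Poisson process with finite intensity $\mu$, and the signs are independent and fair. Put $\Sigma^2=t\int f^2d\mu$.*

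*(i) If $|f|\le b$ and $\Sigma\le b$, then $\mathbb P(\sup_{u\le t}|S_u|>Kb)\le6e^{-K}$.*

*(ii) If $|f|\le1$ and $c\ge0$, then $\mathbb P(\sup_{u\le t}S_u<c)\le C(c+1)/\Sigma$.*

*Proof.* For (i), note that $\mathbb Ee^{\pm S_t/b}=\exp(t\int(\cosh(f/b)-1)d\mu)\le e$, and apply Doob's inequality.

For (ii), the overshoot of the level $c$ is at most $1$. By symmetry, $\mathbb P(S_t>c+1)\le\frac12\mathbb P(\sup_{u\le t}S_u\ge c)$. The probability in question is therefore at most $\mathbb P(|S_t|\le c+1)$. Since $t\int|f|^3d\mu\le\Sigma^2$, the Berry–Esseen inequality gives the bound. ∎

We shall use the following *unit move with parameter $n$*. Take a pairing under which $Z$ jumps at total rate $\lambda$. Run it until the sum of the signs equals $1$, but for no longer than $n^2/\lambda$. By (ii) and Markov's inequality, with probability at least $1-C/n$ the sum reaches $1$ and at most $n^3$ jumps occur. We may equally aim at $-1$.

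The next result says that all jumps, apart from a set of controlled mass, can be reproduced on demand to a given accuracy.

**Proposition 2.3.** *Let $\nu_0\le\nu$ be a finite measure on $\{|v|\le s\}$, and let $0<h\le s$ and $\lambda>0$. There is a Borel set $G$ with*
$$
\nu_0(G^c)\le C_d\,\lambda\,(s/h)^{d/2}
$$
*and the following property. For each $b\in G\cup(-G)$ there is a strategy of duration $L^{34}/\lambda$, pairing only jumps of $\nu_0$, such that*
$$
\mathbb P\big(|D-b|>L^{46}h\big)\le L^{-2}.
$$

*Proof.* For $j\in\mathbb Z^d$ let $Q_j=h(j+[0,1)^d)$ and $w_j=\nu_0(Q_j)$. Call $k\in\mathbb Z^d$ *popular* if $k=0$ or $\sum_jw_j\wedge w_{j+k}\ge\lambda$. The *star* of $j$ is the union of the cubes $Q_{j+k}$ with $k$ popular. Let $G$ be the union of all stars of $\nu_0$-mass at least $\lambda$, and put $W=\nu_0(G^c)$.

Expand $W^2=\sum w_jw_{j'}$ over pairs of cubes outside $G$. The star of such a cube has mass less than $\lambda$. Hence the pairs with $j'-j$ popular contribute at most $\lambda W$, and all pairs satisfy $w_jw_{j'}\le\lambda(w_j\wedge w_{j'})$. Each unpopular difference therefore contributes at most $\lambda^2$. Consequently
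$$
W^2\le\lambda W+C\lambda^2(s/h)^d,
$$
which proves the bound on $W$.

Let $\nu_j$ be the normalized restriction of $\nu_0$ to $Q_j$. For popular $k\neq0$,
$$
\tfrac12\sum_j(w_j\wedge w_{j+k})\,\nu_{j+k}\otimes\nu_j
$$
is a pairing. Reduce it so that $Z$ jumps at rate $\lambda$. The jumps are $\pm(hk+O(h))$. A unit move with parameter $L^{12}$ thus produces either prescribed one of $\pm hk$, with error $O(L^{36}h)$, duration $L^{24}/\lambda$ and failure probability $O(L^{-12})$.

Now let $b$ lie in a star of mass at least $\lambda$, with centre $j$. Release a part of mass $\lambda$ of this star and make a unit move with parameter $L^3$. Outside an event of probability $O(L^{-3})$, its displacement is $hj+\sum_l\pm hk_l+O(L^9h)$, with at most $L^9$ popular vectors $k_l$. Also $b=hj+hk_0+O(h)$ with $k_0$ popular.

Correct these at most $L^9+1$ terms by the moves just described. The total error is $O(L^{45}h)$, the duration is $O(L^{33}/\lambda)$, and the failure probability is $O(L^{-3})$. Reversing the signs treats $-b$. ∎

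Proposition 2.3 can be used only a small number of times. We now show that this is enough, because the rest of the work can be done by releasing jumps. Let $m\le\nu$ be a finite measure carried by a Borel set $G$, and put
$$
\psi(\xi)=\int(1-\cos\xi\cdot v)\,m(dv),\qquad 
\Gamma_\tau=\{\xi\in\mathbb Z^d:|\xi|\le r^2,\ \tau\psi(\xi)\le1\}.
$$
Let $[t]\in(-\pi,\pi]$ be the residue of $t$ modulo $2\pi$, and define
$$
\|x\|_\tau=\max_{\xi\in\Gamma_\tau}\big|[\xi\cdot x]\big|.
$$
This is an even subadditive function on the torus $\mathbb R^d/2\pi\mathbb Z^d$.

**Proposition 2.4.** *Let $\tau>0$, $r^{-3/2}\le h\le r^{-1}$ and $\|z\|_\tau\le1$. There are $b_1,\dots,b_n\in G\cup(-G)$ with $n\le L$, a vector $f$ with $|f|\le Kh$, and a strategy of duration $L\tau$, releasing only parts of $m$, such that*
$$
\mathbb P\Big(\big\|z-f-\textstyle\sum_jb_j+D\big\|_{\tau/2}>1\Big)\le K^{-1}.
$$

*Proof.* Write $\Gamma=\Gamma_{\tau/2}$, $\|\cdot\|=\|\cdot\|_{\tau/2}$ and $\Theta(x)=([\xi\cdot x])_{\xi\in\Gamma}\in\mathbb R^\Gamma$. For integers $n_j$,
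$$
\Big\|\sum_jn_jx_j\Big\|\le\Big|\sum_jn_j\Theta(x_j)\Big|_\infty, \tag{2.1}
$$
with equality if the right side is less than $\pi$.

*Step 1: a second moment bound.* Choose a maximal family $\xi_1,\dots,\xi_k\in\Gamma$ with distinct subset sums. Then $2^k\le(2kr^2+1)^d$, so $k\le C\log r$. By maximality, every $\xi\in\Gamma$ is a combination of the $\xi_i$ with coefficients in $\{0,\pm1\}$. Since $[t]^2\le5(1-\cos t)$,
$$
\int\|v\|^2m(dv)\le5k\sum_i\psi(\xi_i)\le\frac{10k^2}\tau\le\frac K{8\tau}. \tag{2.2}
$$

*Step 2: choice of a radius.* Put $\eta=K^{-8}$ and $\sigma_j=(\eta/8)^j$ for $1\le j\le J+1$. Then $\sigma_{J+1}\ge r^{-10/J}\ge r^{-1}$.

The subset $B(\sigma)=\{\|x\|\le\sigma\}$ of the torus contains the Euclidean ball of radius $\sigma r^{-2}$. Its normalized volume therefore satisfies $|B(\sigma_{J+1})|\ge r^{-4d}$. Hence there is $j\le J$ with
$$
|B(\sigma_j)|\le r^{4d/J}|B(\sigma_{j+1})|.
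$$
Set $\sigma=\sigma_j/2$, so that $r^{-10/J}\le\sigma\le\eta$ and $\sigma_{j+1}=\eta\sigma/4$. Taking a maximal $\eta\sigma/2$-separated subset of $B(\sigma)$, we see that $B(\sigma)$ is covered by at most $r^{4d/J}$ sets of $\|\cdot\|$-diameter at most $\eta\sigma$.

*Step 3: a few directions suffice.* Call $v$ *large* if $\|v\|>\sigma$, and *small* if $0<\|v\|\le\sigma$. For small $v$ put
$$
n(v)=\lfloor\sigma/\|v\|\rfloor,\qquad \ell(v)=\sigma/n(v),\qquad u(v)=\Theta(v)/\ell(v).
$$
Then $\ell(v)\le\min\{2\|v\|,\sigma\}$, $|u(v)|_\infty\le1$ and $\Theta(n(v)v)=\sigma u(v)$. By (2.2), the measure $w=\ell^2m$ on the small points has mass at most $K/(2\tau)$.

Let $C(v)$ be the set of small $v'$ with $|u(v')-u(v)|_\infty\le\eta$. Call $v$ *frequent* if
$$
w(C(v))\ge w_0:=\eta^2r^{-4d/J}/\tau.
$$
Apply the covering of Step 2 to the points $n(v)v$. It shows that the infrequent points have $w$-mass at most $\eta^2/\tau$.

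Consider families of frequent points $v_1,\dots,v_N$ such that
$$
\Big|\sum_i\epsilon_iu(v_i)\Big|_\infty>\eta\qquad\text{for all non-zero }\epsilon\in\{0,\pm1\}^N.
$$
If $N\le K$, the equality case of (2.1) shows that the subset sums of the points $n(v_i)v_i$ are more than $\eta\sigma$ apart. Comparing volumes gives $2^N\le r^{4d}$. The property passes to subfamilies, so every such family has $N\le4d\log_2r<K$.

Fix a maximal family and write $u_i=u(v_i)$. For every small $v$ we obtain
$$
u(v)=\sum_i\epsilon_i(v)u_i+\zeta(v),\qquad\epsilon_i(v)\in\{0,\pm1\}.
$$
Here $|\zeta(v)|_\infty\le\eta$ for frequent $v$, by maximality, and we take $\zeta=u$ for infrequent $v$. Thus
$$
\ell\,|\zeta|_\infty\le\eta,\qquad\int|\zeta|_\infty^2\,dw\le\eta^2K/\tau. \tag{2.3}
$$

*Step 4: representation of $z$.* Let $S=\sum_l\pm V_l$, where the $V_l$ form a Poisson sample with intensity $K\tau m$ and the signs are fair. Consider the periodized Gaussian
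$$
k_h(x)=\sum_{\xi\in\mathbb Z^d}e^{-h^2|\xi|^2/2}e^{i\xi\cdot x}.
$$
It satisfies $0\le k_h\le r^{2d}$, and $k_h(x)=o(1)$ uniformly for $\operatorname{dist}(x,2\pi\mathbb Z^d)>Kh$. Moreover,
$$
\mathbb Ek_h(z-S)=\sum_\xi e^{-h^2|\xi|^2/2}e^{-K\tau\psi(\xi)}\cos\xi\cdot z\ge1-o(1). \tag{2.4}
$$
Indeed, $\xi=0$ contributes $1$, and the other $\xi\in\Gamma_\tau$ contribute positive terms because $\|z\|_\tau\le1$. The remaining terms have $\tau\psi(\xi)>1$ or $|\xi|>r^2$, and they are negligible.

We use (2.2), (2.3), Lemma 2.2(i) in each coordinate, and the Poisson tail bound. Outside an event of probability $O(r^{2d}e^{-K})$, the sample has at most $K^3\sigma^{-2}\le L$ large points, and
$$
c_i:=\sum_{V_l\text{ small}}\pm\ell(V_l)\epsilon_i(V_l),\qquad 
E:=\sum_{V_l\text{ small}}\pm\ell(V_l)\zeta(V_l)
$$
satisfy $|c_i|\le K^2$ and $|E|_\infty\le\eta K^2$.

By (2.4), some sample with these properties, and with all points in $G$, also satisfies $z\equiv S+f$ modulo $2\pi\mathbb Z^d$ with $|f|\le Kh$. Fix it, and let the $b_j$ be its signed large points. Then $z-f-\sum b_j$ is congruent to the signed sum of the other points. The corresponding signed sum of their images under $\Theta$ is
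$$
\sum_ic_iu_i+E. \tag{2.5}
$$

*Step 5: the strategy.* For $i=1,\dots,N$ in turn, release $m$ restricted to $C(v_i)$. Stop when the sum $M^i=\sum\pm\ell(v)$ over the released jumps reaches or passes $-c_i$, or at time $K^{10}/w(C(v_i))$ if this comes first. The duration is at most $K^{11}/w_0\le L\tau$.

By Lemma 2.2(ii), the target is reached with probability $1-O(K^{-3})$, and then $|M^i+c_i|\le\eta$. The jumps of this stage satisfy
$$
\sum\pm\Theta(v)=M^iu_i+\sum\pm\ell(v)\big(u(v)-u_i\big).
$$
By Lemma 2.2(i) with $b=\eta K^5$, the last sum has norm at most $\eta K^6$ outside an event of probability $O(r^{2d}e^{-K})$.

Add these identities to (2.5) and use (2.1). With probability at least $1-K^{-1}$,
$$
\Big\|z-f-\sum_jb_j+D\Big\|\le\eta K^2+K(\eta+\eta K^6)\le1. \qquad ∎
$$

**Proposition 2.5.** *Assume the hypotheses of Theorem 1.3, and let $0<\varepsilon\le\kappa/2$. There is $\delta>0$ such that, for all large $r$ and all $|z|\le2/r$, some strategy of duration $r^\varepsilon/g(r)$ satisfies*
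$$
\mathbb P(|z+D|>1/r)\le r^{-\delta}.
$$

*Proof.* Choose $J$ so large that $L^{49}\le r^{1/2}$ and $L^{36+25d}\le r^\varepsilon$. Let $a,R$ be as in (1.2), and set
$$
h=r^{-1}L^{-49},\qquad\lambda=g(r)L^{-25d},\qquad R'=\max\{2R,r^2\}.
$$
Let $\nu_0$ be the restriction of $\nu$ to $\{s_0<|v|\le1/a\}$. Here $s_0>0$ is so small that the jumps of size at most $s_0$ contribute at most $1$ to $\operatorname{Re}\Phi(\xi)$ for $|\xi|\le R'$. Take $G$ from Proposition 2.3 with $s=1/a$, and let $m$ be the restriction of $\nu_0$ to $G$.

We have $\nu_0(G^c)\le\frac18g(r)(r/a)^{d/2}$. We also have the standard bound $\nu(|v|>1/a)\le C_d\varphi(a)$, see the proof of [12, Proposition 2.2]. Hence (1.2) gives
$$
\psi(\xi)\ge g(r)\big(\tfrac12+(R/r)^2\big),\qquad R\le|\xi|\le R'.
$$
If $r/2<|\xi|<R$, put $n=\lceil R/|\xi|\rceil\le4R/r$. Then $R\le n|\xi|\le2R$, and so $\psi(\xi)\ge n^{-2}\psi(n\xi)\ge g(r)/16$.

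For $\tau_0=17/g(r)$ it follows that $\Gamma_{\tau_0}\subset\{|\xi|\le r/2\}$. In particular, $\|z\|_{\tau_0}\le1$.

Put $\tau_i=2^{-i}\tau_0$ and $B_i=\{x\in\mathbb R^d:\|x\|_{\tau_i}\le1\}$. Suppose that $Z$ is within Euclidean distance $e$ of $B_i$. Choose $z_i$ from a fixed countable dense subset of $B_i$ with $|Z-z_i|\le e+h$. Run the strategy of Proposition 2.4 for $z_i$, and then produce each $-b_j$ by Proposition 2.3. With probability at least $1-K^{-1}-L^{-1}$, the new position is within distance
$$
e+h+Kh+L^{47}h
$$
of $B_{i+1}$. This takes time at most $L\tau_i+L^{35}/\lambda$. If the step fails, we stop.

Start with $e=0$ and continue until $\tau_i\le r^{-5}$, which takes $O(\log r)$ steps. The total duration is at most $L^{36+25d}/g(r)\le r^\varepsilon/g(r)$, and the accumulated error is at most $L^{48}h=1/(rL)$.

Since $\psi(\xi)\le C(1+|\xi|^2)$, the last set $\Gamma_{\tau_i}$ contains all $\xi\in\mathbb Z^d$ with $|\xi|\le r^2$. If $|[kt]|\le1$ for $1\le k\le n$, then $|[t]|\le1/n$. So the last $B_i$ lies within $O(r^{-2})$ of $2\pi\mathbb Z^d$. Outside an event of probability $O(K^{-1}\log r)$, the point $z+D$ is therefore within $1/r$ of this lattice.

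Only jumps of size at most $1$ were paired. The increment of $Z$ is thus a martingale, and $\mathbb E|D|^2\le Cr^\varepsilon/g(r)\le Cr^{-\kappa/2}$. On the event $\{|D|\le1\}$, the nearby lattice point is $0$. This proves the claim. ∎

## 3. Proofs of the main theorems and examples

**Proof of Theorem 1.3.** Let $|x-y|\le1/r_0$ with $r_0$ large. Apply Proposition 2.5 successively with $r=2^jr_0$, $j\ge1$, until a step fails. The probability that some step fails is at most $Cr_0^{-\delta}$.

Put $\eta=2\varepsilon/\kappa$. For $r\ge r_0$ we have
$$
g(r)\ge g(r_0)^{1-\eta}r^{2\varepsilon}\ge g(r_0)\,r_0^{-2\eta}r^{2\varepsilon}.
$$
The durations therefore sum to at most $Cr_0^{2\eta}/g(r_0)$. If no step fails, Lemma 2.1 shows that $Z=0$ by that time. Taking $r_0=1/|x-y|$ and renaming $\varepsilon$ and $\delta$, we obtain (1.3).

It remains to treat distant starting points, and to continue after a failure. By (1.2), $\operatorname{Re}\Phi>0$ outside some ball. Since $\operatorname{Re}\Phi(n\xi)\le n^2\operatorname{Re}\Phi(\xi)$, we have $\operatorname{Re}\Phi(\xi)>0$ for all $\xi\ne0$. Hence $\operatorname{supp}\nu$ generates a dense subgroup of $\mathbb R^d$.

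Fix $r_0$ with $Cr_0^{-\delta}\le\frac12$. Given a position $z$, approximate $-z$ within $1/(2r_0)$ by a sum $\sum_{i\le k}\pm v_i$, where the $v_i$ belong to a fixed countable dense subset of $\operatorname{supp}\nu\setminus\{0\}$. For each $i$, release $\nu$ on a small ball about $v_i$, of radius at most $(2r_0kn^3)^{-1}$, and make a unit move with parameter $n$ and the appropriate sign. For large $n$, this achieves $|Z|\le1/r_0$ with probability at least $\frac12$.

Then start the halving procedure. Each such round lasts a finite time and ends with $Z=0$ with conditional probability at least $\frac14$. Repeating the rounds gives $T<\infty$ a.s. ∎

**Proof of Theorem 1.1(a).** Take
$$
R=r^{2/(2-\theta)},\qquad a=R^{\alpha/\beta}(\log r)^{-2/\beta}.
$$
The definition of $\theta$ is equivalent to
$$
1-\frac\theta2-\frac\alpha\beta=\frac{2\theta}d. \tag{3.1}
$$
Hence $1\le a\le r$ for large $r$, and
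$$
(r/a)^{d/2}=R^\theta(\log r)^{d/\beta},\qquad(R/r)^2=R^\theta,\qquad\varphi(a)\log r=o(R^\alpha).
$$
Since $\varphi_*(R)\ge cR^\alpha=cr^\gamma R^\theta$, condition (1.2) holds with $g(r)=r^{\gamma'}$ for every $\gamma'\in(0,\gamma)$. ∎

We turn to the counterexample. Let $\alpha<\beta<2$, so that $\theta>0$. For a large prime $p$ define
$$
q=p^d,\qquad R=q^{1/\theta},\qquad s=R^{-\alpha/\beta},\qquad\rho=s/p^2,\qquad\lambda=R^\alpha/q.
$$
By (3.1), $\rho=R^{\theta/2-1}$. Therefore
$$
q\lambda=R^\alpha=s^{-\beta},\qquad R\rho=q^{1/2},\qquad\lambda=R^{\alpha-2}\rho^{-2}=\rho^{-\gamma}. \tag{3.2}
$$
Fix a basis of the field $\mathbb F_q$ over $\mathbb F_p$, and let $\langle x\rangle\in\{0,\dots,p-1\}^d$ be the coordinate vector of $x\in\mathbb F_q$. With independent $U_x$, uniform on $[0,1]^d$, put
$$
b_x=(s,\dots,s)+\rho\big(\langle x\rangle+p\langle x^2\rangle+U_x\big)\in[s,2s]^d.
$$

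**Lemma 3.1.**

*(i) For every ball $W$ of radius $3\rho$, each of the conditions*
$$
b_x\in W,\qquad b_x+b_{x'}\in W,\qquad b_x-b_{x'}\in W\ \text{ with }x\ne x'
$$
*has at most $C_d$ solutions.*

*(ii) There is $c_0=c_0(d)\in(0,1)$ such that, with probability tending to one as $p\to\infty$,*
$$
\frac1q\sum_x(1-\cos\xi\cdot b_x)\ge3c_0\qquad\text{whenever}\quad\frac1{16ds}\le|\xi|_\infty\le R.
$$

*Proof.* (i) The first case holds because the $b_x$ lie in distinct cubes of side $\rho$. In the other cases, the integer vector
$$
(\langle x\rangle\pm\langle x'\rangle)+p(\langle x^2\rangle\pm\langle x'^2\rangle)
$$
has boundedly many possible values. Each value determines the two brackets up to $2^d$ choices. Reducing modulo $p$ gives $x\pm x'$ and $x^2\pm x'^2$. These determine at most two pairs $(x,x')$, provided that $x\ne x'$ in the case of the minus sign.

(ii) For real $t$, the discrete Fourier coefficients of $k\mapsto e^{itk}$ on $\{0,\dots,p-1\}$ have $\ell^1$-norm $O(\log p)$. By the evaluation of Gauss sums, every non-trivial additive character of $\mathbb F_q^2$ has average of modulus at most $q^{-1/2}$ over the parabola $\{(x,x^2)\}$. Consequently, uniformly in $\xi$,
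$$
\mathbb E\,\frac1q\sum_xe^{i\xi\cdot b_x}=s^{-d}\int_{[s,2s]^d}e^{i\xi\cdot v}\,dv+O\big(q^{-1/2}(\log p)^{2d}\big).
$$
For $|\xi|_\infty\ge1/(16ds)$, the main term has modulus at most $1-4c_0$, for a suitable $c_0$.

Since $R$ is a power of $q$, Hoeffding's inequality shows that, with probability tending to one, the random average is within $o(1)$ of its mean at all $\xi\in\mathbb Z^d$ with $|\xi|_\infty\le R+1$. Both functions are $O(s)$-Lipschitz and $s\to0$, so the estimate extends to real $\xi$. ∎

**Proof of Theorem 1.1(b) and (c).** Suppose first that $\alpha=\beta$, so that $\gamma=\alpha$. Take a rotationally invariant truncated $\alpha$-stable process. For a co-adapted coupling, $e^{t\Phi(\xi)}(e^{i\xi\cdot X_t}-e^{i\xi\cdot Y_t})$ is a martingale. Optional stopping with $\xi=\pi(x-y)/|x-y|^2$ gives $\mathbb P(T>t)\ge e^{-t\Phi(\xi)}$, which implies (b). From now on, $\alpha<\beta<2$.

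*Step 1: the Lévy measure.* We choose primes $p_1<p_2<\cdots$ inductively, and write $q_n,R_n,s_n,\rho_n,\lambda_n$ for their parameters. We also construct measures $\mu_n$ with finitely many atoms in $(0,\infty)^d$. Start with $\mu_0=0$ and $R_0=1$.

At stage $n$ put
$$
\mu_n'=\mu_{n-1}+\sum_{k:\ R_{n-1}\le2^k\le1/(8ds_n)}2^{k\alpha}\sum_{i=1}^d\delta_{2^{-k}e_i}.
$$
As $p_n\to\infty$ with the earlier stages fixed, $\mu_n'$ has $k_n=O(\log p_n)$ atoms and mass $m_n=O(s_n^{-\alpha})$.

Assign to these atoms disjoint subsets of $\mathbb F_{q_n}$, each of size $q_n'=\lfloor q_n/\log^2p_n\rfloor$. This uses $o(q_n)$ elements. Define $\mu_n$ as follows.

- Split each atom $a$ of $\mu_n'$ equally among the points $a+b_x$, with $x$ in its subset. Call these the *old* atoms.
- For every unassigned $x$, place mass $\lambda_n$ at $b_x$. Call these the *new* atoms.

For large $p_n$, we can fix the $U_x$ so that all these points are distinct and
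$$
\sum_{x\text{ unassigned}}(1-\cos\xi\cdot b_x)\ge2c_0q_n,\qquad\frac1{16ds_n}\le|\xi|_\infty\le R_n. \tag{3.3}
$$
By (3.2), $k_n^2m_n/q_n'=O(\lambda_ns_n^{\beta-\alpha}\log^4p_n)$. So we may also assume that
$$
(k_n+1)^2m_n/q_n'\le2^{-n}\lambda_n,\qquad R_n\rho_n\ge8. \tag{3.4}
$$

Let $E_n$ consist of $0$, the atoms of $\mu_n$ and their negatives. Put $\delta_n=4ds_{n+1}$. We take $p_{n+1}$ so large that $\delta_n$ is less than a third of the least distance in $E_n$, and
$$
s_{n+1}\le\frac{s_n}2,\qquad\delta_nR_n\le c_0,\qquad\delta_n\,\mu_n(\mathbb R^d)\le2^{-n}\lambda_n\rho_n,\qquad s_{n+1}^{2-\beta}\le R_n^{\alpha-2}. \tag{3.5}
$$

The stages after the $n$th move any portion of mass by a total $\ell^1$-distance of at most $\delta_n$. The mass of $\mu_n$, followed through these stages, thus converges weakly to a measure $\mu^{(n)}$. The measures $\mu^{(n)}$ increase to a measure $\mu$. Let $\nu^{(n)}$ and $\nu$ be the sums of $\mu^{(n)}$ and $\mu$ with their reflections.

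Then $\nu^{(n)}$ is carried by the disjoint balls of radius $\delta_n$ about the non-zero points of $E_n$, and by $\{|v|\ge s_n\}$. The remainder $\nu-\nu^{(n)}$ is carried by $\{|v|\le2/R_n\}\subset\{|v|\le\rho_n/4\}$. By (3.2) and (3.5),
$$
\int|v|^2\,d(\nu-\nu^{(n)})\le C\sum_{2^k\ge R_n}2^{k(\alpha-2)}+C\sum_{j>n}s_j^{2-\beta}\le CR_n^{\alpha-2}=C\lambda_n\rho_n^2. \tag{3.6}
$$
In particular, $\nu$ is a symmetric Lévy measure with bounded support.

*Step 2: the symbol.* For $|\xi|\ge1$,
$$
\Phi(\xi)\le C\sum_{k\ge0}2^{k\alpha}\big(1\wedge4^{-k}|\xi|^2\big)+C\sum_ns_n^{-\beta}\big(1\wedge s_n^2|\xi|^2\big)\le C|\xi|^\beta.
$$

For the lower bound, suppose first that $R_{n-1}\le|\xi|_\infty\le1/(16ds_n)$. Choose $i$ and $k$ with $2^{k-1}<|\xi_i|=|\xi|_\infty\le2^k$. At stage $n$, mass $2^{k\alpha}$ was placed at $2^{-k}e_i$, and it has moved by at most $4ds_n\le2^{-k-1}$ in the $\ell^1$-norm. On this mass $\frac14\le|\xi\cdot v|\le\frac32$, so $\Phi(\xi)\ge c|\xi|^\alpha$.

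If $1/(16ds_n)\le|\xi|_\infty\le R_n$, then (3.3) and $\delta_nR_n\le c_0$ give $\Phi(\xi)\ge c_0q_n\lambda_n=c_0R_n^\alpha$. This proves (1.1).

*Step 3: the cost of reaching distance $\rho_n$.* Let $(X,Y)$ be any co-adapted coupling, and $Z=X-Y$. Fix a smooth $\chi:\mathbb R^d\to[0,1]$ which equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. Put
$$
\chi_n(z)=\chi(z/\rho_n),\qquad I_n=[\rho_n/2,\,7ds_n].
$$
The intervals $I_n$ are disjoint, by (3.4) and (3.5). We claim that, for every bounded stopping time $\tau$,
$$
\mathbb E\chi_n(Z_\tau)\le\chi_n(Z_0)+C\lambda_n\,\mathbb E\int_0^\tau\big(\mathbf 1_{I_n}(|Z_t|)+2^{-n}\big)\,dt, \tag{3.7}
$$
where $C$ depends neither on $n$ nor on the coupling.

Write $Z=Z_0+A+M$, where $A$ collects the jumps of $X$ and $-Y$ of size greater than $\rho_n/4$. Then $M$ is a purely discontinuous square integrable martingale with $|\Delta M|\le\rho_n/2$. By Itô's formula, $\chi_n(Z)-\chi_n(Z_0)$ is a martingale plus the sum, over all jump times, of
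$$
\begin{aligned}
H_1&=\chi_n(Z_-+\Delta M)-\chi_n(Z_-)-\nabla\chi_n(Z_-)\cdot\Delta M,\\
H_2&=\chi_n(Z_-+\Delta M+\Delta A)-\chi_n(Z_-+\Delta M).
\end{aligned}
$$
We estimate these sums by the compensation formula, applied separately to $X$ and to $Y$. This is where we use that both are Lévy processes in the same filtration.

First, $H_1\le C\rho_n^{-2}|\Delta M|^2\mathbf 1_{I_n}(|Z_-|)$. By (3.6), this term contributes at a rate of at most $C\lambda_n\mathbf 1_{I_n}(|Z_-|)$.

Next, write $\Delta A=v-v'$, where $v$ and $v'$ are the large jumps of $X$ and $Y$, possibly zero. Let $a,a'\in E_n$ be the points within $\delta_n$ of them. If $a=a'=0$, then $H_2=0$. If $a=a'\ne0$, then $H_2\le C\delta_n/\rho_n$. Such jumps have rate at most $2\mu_n(\mathbb R^d)$, so by (3.5) they contribute at most $C2^{-n}\lambda_n$.

If $a\ne a'$, we use $H_2\le1$, and we note that $H_2>0$ forces
$$
|Z_-|\ge\rho_n/2,\qquad|Z_-+a-a'|\le3\rho_n. \tag{3.8}
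$$
For a given $Z_-$, we count the ordered pairs $a\ne a'$ satisfying (3.8). Recall that each $x\in\mathbb F_{q_n}$ belongs to exactly one atom of $\mu_n$.

Suppose that each of $a,a'$ is zero or, up to sign, a new atom. By Lemma 3.1(i) there are at most $C$ such pairs, and there are none unless $|Z_-|\in I_n$. Each pair requires one of the copies to make a jump in a specified ball of $\nu$-mass $\lambda_n$. The total rate is at most $C\lambda_n\mathbf 1_{I_n}(|Z_-|)$.

Suppose instead that at least one of $a,a'$ is, up to sign, an old atom. Fix the signs and the parent atoms in $\mu_n'$, and apply Lemma 3.1(i) again. This gives at most $C(k_n+1)^2$ pairs. Each requires a jump in a specified ball of mass at most $m_n/q_n'$. By (3.4), the total rate is at most $C2^{-n}\lambda_n$. This proves (3.7).

*Step 4: conclusion.* By right-continuity, $Z_T=0$ on $\{T<\infty\}$. Take $\tau=T\wedge t$ in (3.7). If $|x-y|=2\rho_n$, then $\chi_n(Z_0)=0$, and so
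$$
\mathbb P(T\le t)\le C\lambda_nt=C\rho_n^{-\gamma}t.
$$
This is (b).

If $\gamma\le0$, then $\lambda_n\le1$ for all $n$. Sum (3.7) over $n\le N$. Since the $I_n$ are disjoint,
$$
N\,\mathbb P(T\le t)\le\sum_{n\ge1}\chi_n(x-y)+Ct.
$$
For $x\ne y$ the right side is finite and does not depend on $N$. Hence $\mathbb P(T\le t)=0$ for every $t$, which is (c). ∎

**Proof of Example 1.5.** The assumption on $f^{-1}$ gives $\kappa_0>0$ such that $f(tr)\ge ct^{\kappa_0}f(r)$ for $t\ge1$ and large $r$. Also $f(r)\le Cr^2$. Take $a=r$ and $R=r(\log r)^{2/\kappa_0}$. Then
$$
\varphi_*(R)\ge cf(r)\log^2r,\qquad\varphi(a)\le Cf(r).
$$
So Theorem 1.3 applies with $g=f^{1-\eta}$ for every $\eta\in(0,1)$. Since $1/g(r)\le Cr^{2\eta}/f(r)$, the claim follows by taking $\eta$ small. ∎

**Proof of Example 1.6.** For $|\xi|\geq 2$, choose $k$ with $2^{k-1}<|\xi|\le2^k$. The $k$th term of $\nu$ contributes at least
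$$
c\,2^{k\alpha}4^{-k}\sum_i(\xi\cdot O_ke_i)^2\ge c|\xi|^\alpha
$$
to $\operatorname{Re}\Phi(\xi)$. In the other direction, $\operatorname{Re}\Phi(\xi)\le C\sum_k2^{k\alpha}(1\wedge4^{-k}|\xi|^2)\le C|\xi|^\alpha$. Thus (1.1) holds with $\beta=\alpha$, and $\gamma=\alpha$. ∎
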